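\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\by}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\simby}{\sqsubseteq}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\eot}{{\dashv}}

\title{Simulation Finiteness Is Undecidable for\\
Context-Free, Basic Parallel and One-Counter Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A process is simulation finite if it is simulation equivalent to some
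  finite-state process. This property is known to be undecidable for Petri nets
  and for the process algebra PA, and decidable for one-counter nets. Its status
  for pushdown systems and for the two basic process algebras, BPA and BPP, has
  remained open. We prove that simulation finiteness is undecidable, and
  $\Sigma^0_1$-complete, for normed BPA, for normed BPP and for one-counter
  automata, and hence for pushdown systems. For all these classes, bisimulation
  finiteness is decidable, and so is simulation equivalence with a given finite
  system. It follows that the size of a smallest finite equivalent has no
  computable bound. The three proofs share one construction, in which a
  transition that enlarges the state is maximal exactly when a comparison
  between two finite-state processes fails. For BPA and one-counter automata,
  undecidability extends to ready simulation and to all nested simulations.
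\end{abstract}

\section{Introduction}

Simulation \cite{Mil71} is a standard way to relate a system to an abstraction
of it. Two states that simulate each other have the same traces and the same
universal branching-time safety properties. If an infinite-state process is
simulation equivalent to a finite one, these properties can therefore be checked
on the finite one without any loss. Such a process is called \emph{simulation
finite}, or regular with respect to simulation equivalence. This paper is about
recognizing these processes.

\subsection{State of the Art}

The usual classes of infinite-state processes are built from two basic ones.
Context-free processes (BPA) have recursion and sequential composition, and are
generalized by pushdown systems. Basic parallel processes (BPP) have recursion
and parallel composition, and are generalized by Petri nets. The algebra PA
contains both BPA and BPP. One-counter automata are another subclass of pushdown
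systems. We refer to Ku\v{c}era and Jan\v{c}ar \cite{KJ06} for a survey.

For bisimilarity, the finiteness problem is well understood. It was proved
decidable for BPA by Burkart, Caucal and Steffen \cite{BCS96}, and for Petri nets
by Jan\v{c}ar and Esparza \cite{JE96}. For normed BPA and normed BPP, polynomial
time is enough \cite{Kuc96}. Jan\v{c}ar \cite{Jan20} obtained decidability for
pushdown systems, extending the regularity test of Stearns \cite{Ste67} for the
deterministic case. G\"oller and Parys \cite{GP20,GP26} then showed that the
smallest finite equivalent of a pushdown process, when there is one, has at most
doubly exponential size.

For simulation, comparing two infinite-state processes is undecidable on BPA
\cite{GH94}, on BPP \cite{Hir94,Hut94} and on one-counter automata \cite{JMS99}.
Comparing with a \emph{given} finite system is decidable, both for Petri nets
\cite{JM95} and for pushdown systems \cite{KM02}. Neither kind of result tells
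whether one can decide that \emph{some} finite equivalent exists.

Three answers to that problem are known. Jan\v{c}ar and Moller \cite{JM95} proved
it undecidable for Petri nets. Ku\v{c}era and Mayr \cite{KM02} proved it
undecidable for PA, where even the comparison with a given finite system is
undecidable. In the other direction, Jan\v{c}ar, Ku\v{c}era and Moller
\cite{JKM00} proved it decidable for one-counter nets, that is, one-counter
automata without zero test. Their algorithm first computes the whole simulation
preorder, which is impossible for the three classes of the previous paragraph.

\medskip
\emph{These results, obtained between 1995 and 2000, leave the following
question: is simulation finiteness decidable for pushdown systems, or at least
for BPA, or for BPP?}
\medskip

To our knowledge, none of these cases has been settled since.

\subsection{Our Contributions}

We answer in the negative in every case. Simulation finiteness is
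$\Sigma^0_1$-complete for normed BPA, for normed BPP and for one-counter automata
(Theorem~\ref{th:main}). No silent transitions are used. Undecidability follows
for every class that contains BPA or BPP, which includes the known cases of
Petri nets and PA. The result also shows that the algorithm of \cite{JKM00}
cannot be extended to zero tests.

We rely on maximal transitions, which were used for infinite-state systems in
\cite{KM02,JKM00}. In finite-state minimization they correspond to the removal
of little brothers \cite{BG03}, and \cite{Cec17} develops them for an arbitrary
preorder. We also use the familiar technique of punishing an unwanted move by
entering a universal state (see \cite{KJ06}, and \cite{JS08} for its counterpart
in bisimulation games), and the weak encoding of counters by parallel components
\cite{Hir94}. What is new is the use of maximality to control the growth of a
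process, together with the three tests that make this control possible.

\section{Preliminaries}

A \emph{transition system} consists of a set of states, a finite set $\Act$ of
actions, and transitions $p\by{x}p'$ with $x\in\Act$. We then call $p'$ an
\emph{$x$-successor} of $p$. States of different systems are compared in their
disjoint union.

A relation $\mathcal R$ is a \emph{simulation} if, whenever
$p\mathrel{\mathcal R}q$ and $p\by{x}p'$, there is an \emph{answer} $q\by{x}q'$
with $p'\mathrel{\mathcal R}q'$. The largest simulation is a preorder $\simby$.
Thus $p\simby q$ iff each transition $p\by{x}p'$ has an answer $q\by{x}q'$ with
$p'\simby q'$. We write $p\simeq q$ when $p\simby q$ and $q\simby p$. The set of
finite traces of $p$ is $\Tr(p)$, and $p\simby q$ implies
$\Tr(p)\subseteq\Tr(q)$.

\begin{definition}
  A state $p$ is \emph{simulation finite} if $p\simeq f$ for some state $f$ of a
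  finite transition system. It is \emph{bounded} if only finitely many states
  are reachable from it. It is \emph{universal} if it simulates the one-state
  system that has a loop for every action.
\end{definition}

A universal state simulates every state, and it has a universal $x$-successor
for every action $x$. All universal states are equivalent.

A \emph{BPA} or a \emph{BPP} is given by a finite set of variables and a finite
set of rules $X\by{x}\alpha$, where $X$ is a variable and $\alpha$ is a word of
variables. States are words of variables, and such a rule yields the transitions
$X\beta\by{x}\alpha\beta$. In a BPA only the leftmost variable can act, so a
state is a stack with its top on the left. In a BPP words are taken up to
commutation, so any variable can act. The system is \emph{normed} if every
variable can reach the empty word $\eps$.

A \emph{one-counter automaton} has states $q(n)$, where $q$ belongs to a finite
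control and $n\in\mathbb N$. A rule $q\by{x}q'$ may require the counter to be
zero or to be positive. It may also increment the counter or, if the counter is
positive, decrement it. A pushdown system is a BPA with a finite control added.
Both BPA and one-counter automata are pushdown systems, and every BPP is a
labelled Petri net.

The following result is needed only for the upper bound and for
Corollary~\ref{cor:size}.

\begin{proposition}[\cite{JM95,KM02}]\label{prop:given}
  Given a state $p$ of a labelled Petri net or of a pushdown system, and a state
  $f$ of a finite system, it is decidable whether $p\simeq f$.
\end{proposition}

\section{Key Ideas}

A natural attempt is to reduce the undecidable problem $p\simby q$, by putting
$p$ and $q$ behind the same action so that $q$ hides $p$ when it simulates it.
But the result is then finite only if $q$ is, and comparisons with a known finite
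process are decidable. We therefore use an infinite family of comparisons
$A_z\simby D_z$ between \textbf{bounded} states. Each of them is decidable. The
undecidable question is whether they eventually stop a process from growing.

Consider a state $G_z$ that stores some data $z$, such as a number or a stack.
It can extend $z$ to $z'$ and become $G_{z'}$. With the same action it can also
become a \textbf{guard} $H_{z'}$, which stores the same data and never grows. The
guard answers every action by becoming universal, with one exception: the action
$\act{check}$ takes $G_{z'}$ to $A_{z'}$ and $H_{z'}$ to $D_{z'}$.

If $A_{z'}\simby D_{z'}$, the guard simulates $G_{z'}$. The transition to
$G_{z'}$ can then be discarded, together with all the growth behind it.
Otherwise this transition is \textbf{maximal}, and any equivalent system must
contain a state equivalent to $G_{z'}$. The process never learns the result of
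the comparison. Nevertheless, up to simulation equivalence, it grows only when
the comparison fails.

The comparison involves \textbf{two copies} of the data, and this is the source
of its power. For one-counter automata, two decreasing counters address a cell
in the computation table of a Turing machine. For BPP, one copy of the data
holds the counters of a Minsky machine while the other serves as a reference for
testing them. For BPA, the two copies act as two heads on the same stack.

The last case is the most delicate. A BPA has no control state, so a stack
symbol behaves in the same way in both copies. We store successive tapes of a
machine in blocks of two kinds. When two blocks are compared, the \textbf{even}
block is always on the simulated side and the \textbf{odd} block on the
simulating side. The newer block is thus alternately on one side and on the
other, and we need a different test for each parity.

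\section{Underlying Theory}

\begin{definition}
  A transition $p\by{x}p'$ is \emph{maximal} if every $x$-successor $p''$ of $p$
  with $p'\simby p''$ satisfies $p''\simby p'$.
\end{definition}

The next two lemmas are versions of known facts \cite{KM02,JKM00}. We include
their short proofs.

\begin{lemma}\label{lem:max}
  If $p\simeq f$ and $p\by{x}p'$ is maximal, then $f$ has an $x$-successor
  equivalent to $p'$.
\end{lemma}
\begin{proof}
  There is $f\by{x}f'$ with $p'\simby f'$, and then $p\by{x}p''$ with
  $f'\simby p''$. Maximality gives $p''\simby p'$, so $f'\simeq p'$.
\end{proof}

\begin{lemma}\label{lem:cover}
  Let $K$ be a set of states that meets finitely many classes of $\simeq$.
  Suppose that for each $p\in K$ and each $p\by{x}p'$ there is $p\by{x}p''$ with
  $p''\in K$ and $p'\simby p''$. Then every state of $K$ is simulation finite.
\end{lemma}
\begin{proof}
  Form a finite system on the classes $[p]$, $p\in K$, with a transition
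  $[p]\by{x}[p']$ for each transition $p\by{x}p'$ between states of $K$. By the
  hypothesis, $\{(q,[p])\mid p\in K,\ q\simby p\}$ is a simulation. The relation
  $\{([p],q)\mid p\in K,\ p\simby q\}$ is a simulation too, because each
  transition of $[p]$ comes from a state equivalent to $p$. Hence $p\simeq[p]$.
\end{proof}

We can now describe the construction common to the three reductions.

\begin{definition}
  A \emph{guarded family} in a transition system consists of an action
  $\act{check}$, a set $Z$ of indices with a root $z_0$, states
  $G_z,H_z,A_z,D_z$ for each $z\in Z$, and a partial map
  $(z,x)\mapsto z\cdot x$ from $Z\times(\Act\setminus\{\act{check}\})$ to $Z$.
  For every $z\in Z$ and every $x\neq\act{check}$ we require:
  \begin{enumerate}
  \item[(G1)] The only $\act{check}$-successor of $G_z$ is $A_z$, and the only
    $\act{check}$-successor of $H_z$ is $D_z$.
  \item[(G2)] $H_z$ has a universal $x$-successor.
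  \item[(G3)] If $z\cdot x$ is defined, the $x$-successors of $G_z$ are exactly
    $G_{z\cdot x}$ and $H_{z\cdot x}$. Otherwise $G_z$ has a universal
    $x$-successor.
  \item[(G4)] $A_z$ and $H_z$ are bounded.
  \end{enumerate}
  The indices $z\cdot x$ are the \emph{children} of $z$. An index $z$ is
  \emph{rejected} if $A_z\simby D_z$. The set of \emph{live} indices is the
  smallest set that contains $z_0$ and all the non-rejected children of its
  elements.
\end{definition}

\begin{theorem}\label{th:guard}
  In a guarded family:
  \begin{enumerate}
  \item If there are finitely many live indices, then $G_{z_0}$ is simulation
    finite.
  \item If there are infinitely many distinct sets $\Tr(A_z)$ with $z$ live,
    then $G_{z_0}$ is not simulation finite.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By (G1) and (G2), for every index $z$,
  \begin{equation}\label{eq:guard}
    G_z\simby H_z \iff z\text{ is rejected.}
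  \end{equation}
  \begin{enumerate}
  \item Let $K$ contain all the universal states and, for each live $z$, the
    state $G_z$ and all the states reachable from $A_z$ or from some
    $H_{z\cdot x}$. An index has finitely many children, so by (G4) the set $K$
    meets finitely many classes.

    We check the hypothesis of Lemma~\ref{lem:cover}. It is clear for universal
    states and for states reachable from $A_z$ or $H_{z\cdot x}$. For $G_z$ with
    $z$ live, (G1) and (G3) leave only the case of a transition
    $G_z\by{x}G_{z\cdot x}$ with $z\cdot x$ not live. This child is rejected. By
    \eqref{eq:guard}, the transition $G_z\by{x}H_{z\cdot x}$ is as required.

  \item Suppose that $G_{z_0}$ is equivalent to a state of a finite system $F$.
    If $z\cdot x$ is not rejected, then $G_z\by{x}G_{z\cdot x}$ is maximal, by
    (G3) and \eqref{eq:guard}. The transition $G_z\by{\act{check}}A_z$ is maximal
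    by (G1). By Lemma~\ref{lem:max} and induction, for every live $z$ the states
    $G_z$ and $A_z$ are equivalent to states of $F$. Equivalent states have the
    same traces, so there are finitely many sets $\Tr(A_z)$ with $z$ live.
    \qedhere
  \end{enumerate}
\end{proof}

\section{The Reductions}

Each of the next three subsections builds, from a deterministic machine $M$, a
process that is simulation finite iff $M$ halts. They are independent of each
other and appear in order of difficulty.

\subsection{One-Counter Automata}

Let $M$ be a Turing machine started on cell $0$ of a blank two-way infinite
tape. Let $\Delta$ be the set of cell contents, where the content of the scanned
cell includes the state of $M$. We may assume that there is $\eta\in\Delta$ such
that $M$ halts iff cell $0$ contains $\eta$ at some time, and that a halting
configuration repeats forever. The next content of a cell is a function
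$f\colon\Delta^3\to\Delta$ of the contents of its left neighbour, itself and its
right neighbour.

We first arrange the computation in a quadrant. Let
$\Lambda=\{\bot\}\cup\Delta\cup\Delta^2$, and define
$\varphi\colon\Lambda^2\to\Lambda$ as follows.
\begin{itemize}
\item $\varphi(\bot,\bot)$ is the initial content of cell $0$.
\item $\varphi(a,b)=(a,b)$ and $\varphi((a,b),(b,c))=f(a,b,c)$ for
  $a,b,c\in\Delta$.
\item If exactly one argument is $\bot$, it is read as a blank or as a pair of
  blanks, according to the type of the other argument.
\end{itemize}
The remaining values are arbitrary. Define $\tau\colon\mathbb N^2\to\Lambda$ by
\[
  \tau(m,0)=\tau(0,n)=\bot,\qquad
  \tau(m,n)=\varphi\bigl(\tau(m-1,n),\tau(m,n-1)\bigr)\quad(m,n\geq1).
\]
At time $t$, all the cells $i$ with $|i|>t$ are blank. An induction then shows
that, for $m,n\geq1$ with $m+n$ even, $\tau(m,n)$ is the content of cell
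$(m-n)/2$ at time $(m+n)/2-1$. Hence
\begin{equation}\label{eq:diag}
  M\text{ halts}\iff\tau(n,n)=\eta\text{ for some }n\geq1.
\end{equation}

The automaton has control states $g,h,u,a,a'$, $d_\lambda$ and $e_{\mu,\nu}$ for
$\lambda,\mu,\nu\in\Lambda$. Its actions are $\act{check}$, $\act{grow}$,
$\act{zero}$, $\act{pos}$, $\act{first}$ and $\act{second}$. The state $u$ has a
loop for every action, so every $u(n)$ is universal. In the rules below, tests
and updates of the counter are shown in brackets.
\[
\begin{array}{l@{\qquad}l}
  a\by{\act{zero}}a\ \ [{=}0] & a\by{\act{pos}}a'\ \ [{>}0]\\[2pt]
  a'\by{\act{first}}a\ \ [-1] & a'\by{\act{second}}a\\[2pt]
  d_\bot\by{\act{zero}}u & d_\bot\by{\act{pos}}u\ \ [{=}0]\\[2pt]
  d_{\varphi(\mu,\nu)}\by{\act{pos}}e_{\mu,\nu}\ \ [{>}0] & \\[2pt]
  e_{\mu,\nu}\by{\act{first}}d_\mu & e_{\mu,\nu}\by{\act{second}}d_\nu\ \ [-1]
\end{array}
\]

\begin{lemma}\label{lem:oca}
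  $a(m)\simby d_\lambda(n)$ iff $\tau(m,n)=\lambda$.
\end{lemma}
\begin{proof}
  By induction on $m+n$. If $m=0$, the only action of $a(m)$ is $\act{zero}$. If
  $m>0$ and $n=0$, its only action is $\act{pos}$. In both cases $d_\lambda(n)$
  has an answer iff $\lambda=\bot$, and this answer is universal.

  Let $m,n>0$. Then $a(m)\simby d_\lambda(n)$ iff there are $\mu,\nu$ with
  $\varphi(\mu,\nu)=\lambda$ and $a'(m)\simby e_{\mu,\nu}(n)$. The latter means
  $a(m-1)\simby d_\mu(n)$ and $a(m)\simby d_\nu(n-1)$. By induction this says
  $\mu=\tau(m-1,n)$ and $\nu=\tau(m,n-1)$.
\end{proof}

Add the rules
\[
  g\by{\act{check}}a,\qquad h\by{\act{check}}d_\eta,\qquad
  g\by{\act{grow}}g\ \ [+1],\qquad g\by{\act{grow}}h\ \ [+1],
\]
together with $g\by{x}u$ for $x\notin\{\act{check},\act{grow}\}$ and $h\by{x}u$
for $x\neq\act{check}$.

\begin{proposition}\label{prop:oca}
  The state $g(0)$ is simulation finite iff $M$ halts.
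\end{proposition}
\begin{proof}
  Take $Z=\mathbb N$, the root $0$, $n\cdot\act{grow}=n+1$, and
  $(G_n,H_n,A_n,D_n)=(g(n),h(n),a(n),d_\eta(n))$. Conditions (G1)--(G3) are read
  off the rules. Condition (G4) holds because only $g$ increments the counter
  and no other control state leads to $g$.

  By Lemma~\ref{lem:oca} and \eqref{eq:diag}, some $n\geq1$ is rejected iff $M$
  halts. In that case there are finitely many live indices. Otherwise every $n$
  is live, and $(\act{pos}\;\act{first})^k\,\act{zero}$ is a trace of $a(n)$ iff
  $k=n$. Theorem~\ref{th:guard} applies in both cases.
\end{proof}

\subsection{Basic Parallel Processes}

Let $M$ be a Minsky machine \cite{Min67} with counters $c_1,c_2,c_3$, started at
instruction $1$ with all counters at zero. An instruction $\ell$ is either
\emph{halt}, or ``increment $c_i$ and go to $\ell'$'', or ``if $c_i=0$ go to
$\ell'$, else decrement $c_i$ and go to $\ell''$''. We take a two-counter machine
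and increment the third counter between its instructions. Thus halting is
undecidable, and the counters are bounded along the run iff $M$ halts.

The actions are $\act{inc}_i$, $\act{dec}_i$, $\act{zero}_i$, $\act{test}_i$ for
$i\in\{1,2,3\}$, and $\act{go}$, $\act{ack}$, $\act{stop}$, $\act{check}$,
$\act{grow}$. A variable $U$ has the rules $U\by{x}U$ and $U\by{x}\eps$ for every
action $x$. Any state that contains $U$ is universal.

The simulated side follows the program of $M$, but it chooses freely at each
zero test:
\[
\begin{array}{l@{\qquad}l}
  L_\ell\by{\act{inc}_i}L_\ell^1\by{\act{go}}L_\ell^2\by{\act{ack}}L_\ell^3
     \by{\act{go}}L_{\ell'} & \text{if $\ell$ increments $c_i$,}\\[2pt]
  L_\ell\by{\act{zero}_i}L_{\ell'},\quad L_\ell\by{\act{dec}_i}L_{\ell''}
     & \text{if $\ell$ tests $c_i$,}\\[2pt]
  L_\ell\by{\act{stop}}\eps & \text{for every $\ell$.}
\end{array}
\]
The simulating side maintains the counters. A variable $X_i$ is a free unit of
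counter $i$, a variable $Y_i$ is a used one, and $P_i$ is a unit whose increment
is pending:
\[
\begin{array}{l@{\qquad}l}
  X_i\by{\act{inc}_i}P_i & X_i\by{\act{test}_i}\eps\\[2pt]
  P_i\by{\act{ack}}Y_i & P_i\by{x}U\quad(x\notin\{\act{go},\act{ack}\})\\[2pt]
  Y_i\by{\act{dec}_i}X_i & Y_i\by{\act{zero}_i}U\\[2pt]
  R\by{\act{go}}R',\quad R\by{\act{zero}_i}R,\quad R\by{\act{dec}_i}C_i
    & R\by{x}U\quad(x\in\{\act{ack},\act{stop},\act{test}_1,\act{test}_2,\act{test}_3\})\\[2pt]
  R'\by{\act{go}}R & R'\by{x}U\quad(x\notin\{\act{go},\act{ack}\})\\[2pt]
  & C_i\by{x}U\quad(x\neq\act{test}_i)
\end{array}
\]
Both sides receive the same supply $\xi_n=X_1^nX_2^nX_3^n$. The variable $C_i$
challenges a decrement, by claiming that all the $n$ units of counter $i$ are
free. The actions $\act{go}$ and $\act{ack}$ prevent the simulated side from
spending its own supply to exhaust that of its opponent.

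\begin{lemma}\label{lem:bpp}
  Let $n\in\mathbb N$.
  \begin{enumerate}
  \item If all counters stay strictly below $n$ along the run of $M$, then
    $L_1\xi_n\simby R\,\xi_n$.
  \item If $L_1\xi_n\simby R\,\xi_n$, then no counter exceeds $n$ along the run
    of $M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For counter values $c=(c_1,c_2,c_3)$, all at most $n$, let
  $\mu_c=\prod_iX_i^{n-c_i}Y_i^{c_i}$. If $c_i<n$, let $\mu_c^i$ be $\mu_c$ with
  one $X_i$ replaced by $P_i$. Initially $\mu_c=\xi_n$.
  \begin{enumerate}
  \item For each configuration $(\ell,c)$ of the run, put the pair
    $(L_\ell\xi_n,\,R\mu_c)$ in a relation $\mathcal R$. If $\ell$ increments
    $c_i$ and produces the values $c'$, add the pairs
    \[
      (L_\ell^1\xi_n,\,R\mu_c^i),\qquad(L_\ell^2\xi_n,\,R'\mu_c^i),\qquad
      (L_\ell^3\xi_n,\,R'\mu_{c'}).
    \]
    We show that $\mathcal R\cup{\simby}$ is a simulation.

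    In the three added pairs, the move of $L_\ell^1$, $L_\ell^2$ or $L_\ell^3$ is
    answered by $R\by{\act{go}}R'$, $P_i\by{\act{ack}}Y_i$ or
    $R'\by{\act{go}}R$ respectively, which gives the next pair of $\mathcal R$.
    A move of $\xi_n$ is labelled neither $\act{go}$ nor $\act{ack}$, so $P_i$ or
    $R'$ answers it by becoming $U$.

    Consider now a pair $(L_\ell\xi_n,R\mu_c)$. The possible moves are the
    following.
    \begin{itemize}
    \item $\act{stop}$ or $\act{test}_i$. Then $R$ becomes $U$.
    \item The move of $L_\ell$ that agrees with the next step of $M$. It is
      answered by $X_i\by{\act{inc}_i}P_i$, by $R\by{\act{zero}_i}R$ or by
      $Y_i\by{\act{dec}_i}X_i$, and the resulting pair is in $\mathcal R$.
    \item $\act{zero}_i$ although $c_i>0$. Then some $Y_i$ becomes $U$.
    \item $\act{dec}_i$ although $c_i=0$. We answer with
      $R\by{\act{dec}_i}C_i$. Both sides now contain $n$ copies of $X_i$. On the
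      left only these copies can perform $\act{test}_i$, and each such move is
      matched by a copy on the right. At the first other action, $C_i$ becomes
      $U$. So the pair is in $\simby$.
    \item $\act{inc}_i$ performed by a variable $X_i$ of $\xi_n$. Since $c_i<n$,
      we can answer by moving to $R\mu_c^i$. The left state consists of
      $L_\ell$, $P_i$ and free units, so it cannot perform $\act{go}$. The right
      state has a universal successor for every other action, through $R$ for
      $\act{ack}$ and through $P_i$ otherwise. So the pair is in $\simby$.
    \end{itemize}

  \item We prove by induction along the run that each configuration $(\ell,c)$
    has counters at most $n$ and satisfies $L_\ell\xi_n\simby R\mu_c$. Let
    $L_\ell$ make the move that agrees with the next step of $M$.

    If this move is $\act{zero}_i$, then $\mu_c$ contains no $Y_i$ and the only
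    answer is $R\by{\act{zero}_i}R$.

    If it is $\act{dec}_i$, then $c_i>0$. The state $C_i\mu_c$ does not have the
    trace $\act{test}_i^n$, whereas $L_{\ell''}\xi_n$ has it. So the answer must
    be $Y_i\by{\act{dec}_i}X_i$.

    If it is $\act{inc}_i$, only a variable $X_i$ can answer. Hence $c_i<n$ and
    the answer is $R\mu_c^i$. The subsequent moves $\act{go}$, $\act{ack}$,
    $\act{go}$ have the unique answers $R'\mu_c^i$, $R'\mu_{c'}$, $R\mu_{c'}$.

    In each case the claim holds for the next configuration.\qedhere
  \end{enumerate}
\end{proof}

Add two variables $G$ and $H$ with the rules
\[
  G\by{\act{check}}L_1,\qquad H\by{\act{check}}R,\qquad
  G\by{\act{grow}}G\,\xi_1,\qquad G\by{\act{grow}}H\,\xi_1,
\]
together with $G\by{x}U$ for $x\notin\{\act{check},\act{grow}\}$ and $H\by{x}U$
for $x\neq\act{check}$. Every variable can reach $U$ or some $L_\ell$, so this
BPP is normed.

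\begin{proposition}\label{prop:bpp}
  The state $G$ is simulation finite iff $M$ halts.
\end{proposition}
\begin{proof}
  Take $Z=\mathbb N$, the root $0$, $n\cdot\act{grow}=n+1$, and
  $(G_n,H_n,A_n,D_n)=(G\xi_n,H\xi_n,L_1\xi_n,R\xi_n)$. Since $\xi_n$ can perform
  neither $\act{check}$ nor $\act{grow}$, conditions (G1)--(G3) hold. Each rule of
  a variable other than $G$ produces at most one variable, and never $G$. This
  gives (G4).

  If $M$ halts, all large indices are rejected by Lemma~\ref{lem:bpp}(1), so
  finitely many are live. Otherwise the counters are unbounded, and every index
  is live by Lemma~\ref{lem:bpp}(2). Moreover $\act{test}_1^k\in\Tr(A_n)$ iff
  $k\leq n$. We conclude with Theorem~\ref{th:guard}.
\end{proof}

\subsection{Context-Free Processes}

\subsubsection{Sweeping Machines}

A \emph{sweeping machine} $M$ has a finite set $S$ of states, a finite alphabet
$\Gamma=\Gamma_0\cup\{\eot\}$ with $\eot\notin\Gamma_0$, an initial state $s_0$,
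an initial tape $w^{(0)}\in\Gamma_0^*\eot$, and a partial function
$\delta\colon S\times\Gamma\rightharpoonup S\times\Gamma^+$. When
$\delta(s,b)=(s',u)$, we require $u\in\Gamma_0$ if $b\neq\eot$, and
$u\in\Gamma_0^+\eot$ if $b=\eot$.

In sweep $t\geq1$, the machine reads $w^{(t-1)}$ from left to right and applies
$\delta$ to each letter. The concatenation of the outputs is $w^{(t)}$, and the
state is carried over to the next sweep. The machine halts when $\delta$ is
undefined. Each tape is strictly longer than the previous one.

A sweep can perform one step of a Turing machine. It remembers the last two cells
read, and on reading a cell it writes the new content of the cell to its left.
On $\eot$ it writes the new contents of the last cell and of its right neighbour,
followed by $\eot$. So the halting problem of Turing machines reduces to that of
sweeping machines.

\subsubsection{Reading a Letter of the Previous Tape}

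We store the tapes on the stack. Tape $t$ has \emph{type} $t\bmod4$, and types
are computed in $\mathbb Z_4$. For each type $j$ there are \emph{cell} variables
$X_{j,a}$, $a\in\Gamma$, and a \emph{base} variable $B_j$. For $u=u_1\cdots u_k$
we write $\langle u\rangle_j=X_{j,u_k}\cdots X_{j,u_1}$.

The actions are $\act{check}$, the actions $\act{grow}_c$ for $c\in\Gamma$, and
four disjoint copies of
\[
  \Gamma\cup\{\act{skip},\act{cross},\act{pop},\act{end}\},
\]
called \emph{channels} $0,1,2,3$. Channel $j$ serves to compare a tape of type
$j$ with the tape of type $j-1$ below it. As before, $U\by{x}U$ and
$U\by{x}\eps$ for every action $x$, so every stack with top $U$ is universal.

For each \textbf{odd} $j$ we have the following rules, with all actions in
channel $j$ and $a,b,c\in\Gamma$.
\[
\begin{array}{l@{\qquad\quad}l}
  X_{j,a}\by{c}\eps & B_j\by{\act{cross}}\eps,\quad B_j\by{\act{end}}U\\[3pt]
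  X_{j-1,a}\by{a}\eps & B_{j-1}\by{\act{end}}\eps\\[3pt]
  W_{j,b}\by{c}W_{j,b} & W_{j,b}\by{\act{cross}}W'_{j,b},\quad
     W_{j,b}\by{\act{end}}U\\[3pt]
  W'_{j,b}\by{c}W'_{j,b} & W'_{j,b}\by{c}\eps\quad(c\neq b)
\end{array}
\]
For each \textbf{even} $j$ we have the following rules, again with all actions
in channel $j$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  X_{j,a}\by{\act{skip}}\eps & X_{j,a}\by{\act{pop}}\eps
     & X_{j,a}\by{\act{cross}}U\\[3pt]
  B_j\by{\act{cross}}\eps & B_j\by{\act{end}}\eps & B_j\by{\act{skip}}U\\[3pt]
  X_{j-1,a}\by{\act{pop}}\eps & X_{j-1,a}\by{a}\eps
     & X_{j-1,a}\by{x}U\quad(x\notin\{\act{pop},a\})\\[3pt]
  & & B_{j-1}\by{x}U\quad(x\neq\act{end})\\[3pt]
  V_{j,b}\by{\act{skip}}V_{j,b} & V_{j,b}\by{\act{cross}}V'_{j,b} & \\[3pt]
  V'_{j,b}\by{\act{pop}}V'_{j,b} & V'_{j,b}\by{b}\eps &
\end{array}
\]
Finally, for each odd $j$ we add the \emph{absorbing} rules:
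\begin{itemize}
\item $X_{j,a}\by{x}U$ and $B_j\by{x}U$ for all $x$ in channels $j+2$ and $j+3$;
\item $W_{j,b}\by{x}U$ and $W'_{j,b}\by{x}U$ for all $x$ in the channels other
  than $j$.
\end{itemize}
Note that cells and bases of an even type $i$ act only in channels $i$ and $i+1$.

For a type $j$, a letter $b$ and a stack $\sigma$ of cells and bases, define
\[
  \bigl(A(j,b,\sigma),\,D(j,b,\sigma)\bigr)=
  \begin{cases}
    (\sigma,\ W_{j,b}\,\sigma) & \text{if $j$ is odd,}\\
    (V_{j,b}\,\sigma,\ \sigma) & \text{if $j$ is even.}
  \end{cases}
\]
The next lemma says that this pair detects a wrong guess $b$ of the next letter
to be read.

\begin{lemma}\label{lem:bpa}
  Let $\sigma=\langle v\rangle_j\,B_j\,\langle w\rangle_{j-1}\,B_{j-1}\,\rho$,
  where $w=w_1\cdots w_m$ and $|v|=k<m$. Then
  \[
    A(j,b,\sigma)\simby D(j,b,\sigma)\iff b\neq w_{k+1}.
  \]
\end{lemma}
\begin{proof}
  We name the relevant suffixes of $\sigma$:
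  \[
    \beta_i=\langle w_1\cdots w_i\rangle_{j-1}\,B_{j-1}\,\rho\quad(0\leq i\leq m),
    \qquad
    \alpha_l=\langle v_1\cdots v_l\rangle_j\,B_j\,\beta_m\quad(0\leq l\leq k).
  \]
  Thus $\sigma=\alpha_k$. All the actions named below belong to channel $j$.

  \medskip\noindent\emph{Case 1: $j$ is odd.}
  Outside channel $j$, the states $\beta_i$ act only in channel $j-1=j+3$, which
  every $\alpha_l$ absorbs. The variables $W=W_{j,b}$ and $W'=W'_{j,b}$ absorb all
  channels other than $j$. So only channel $j$ matters in the comparisons below.
  In this channel, $\beta_i$ has a single transition:
  $\beta_i\by{w_i}\beta_{i-1}$ if $i>0$, and $\beta_0\by{\act{end}}\rho$.

  We have $\beta_l\simby\alpha_l$ for all $l\leq k$, by induction on $l$. Indeed,
  $\alpha_0$ answers $\act{end}$ with a universal state, and for $l>0$ the state
  $\alpha_l$ answers $w_l$ with $\alpha_{l-1}$.

  Suppose $b\neq w_{k+1}$. Then $W'\sigma\by{w_{k+1}}\alpha_k$, and therefore
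  $\beta_{k+1}\simby W'\sigma$. The loops of $W'$ extend this to
  $\beta_i\simby W'\sigma$ for $k<i\leq m$. The state $W\sigma$ answers
  $\alpha_0\by{\act{cross}}\beta_m$ with $W'\sigma$, and it answers $\act{end}$
  with a universal state. Hence $\alpha_0\simby W\sigma$. For $l>0$, the only
  transitions of $\alpha_l$ in channel $j$ are $\alpha_l\by{c}\alpha_{l-1}$ with
  $c\in\Gamma$, and the loops of $W$ answer them. By induction,
  $\sigma=\alpha_k\simby W\sigma$.

  Suppose $b=w_{k+1}$. The word
  $b^k\,\act{cross}\;w_m\cdots w_1\,\act{end}$ is a trace of $\sigma$. After
  $b^k\,\act{cross}$, a run from $W\sigma$ is in $W'\sigma$. As $W'$ cannot
  perform $\act{end}$, the run must remove $W'$ on some letter $w_i\neq b$. Then
  $\alpha_k$ must perform $w_{i-1}\cdots w_1\,\act{end}$. But $B_j$ cannot perform
  a letter and $X_{j,a}$ cannot perform $\act{end}$. This forces $i-1=k$, which
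  contradicts $w_i\neq b$. Hence $\sigma\not\simby W\sigma$.

  \medskip\noindent\emph{Case 2: $j$ is even.}
  Write $V=V_{j,b}$ and $V'=V'_{j,b}$. We first show, by induction on $l$, that
  \begin{equation}\label{eq:misaligned}
    l\neq i\ \Longrightarrow\ \alpha_l\simby\beta_i.
  \end{equation}
  Outside channel $j$, the state $\alpha_l$ acts only in channel $j+1=(j-1)+2$,
  which $\beta_i$ absorbs. The state $\beta_i$ also answers $\act{skip}$ and
  $\act{cross}$ with universal states. If $l=0$, the only remaining action is
  $\act{end}$. As $i>0$, it has a universal answer. If $l>0$, the only remaining
  transition is $\alpha_l\by{\act{pop}}\alpha_{l-1}$. It has a universal answer if
  $i=0$. Otherwise it has the answer $\beta_{i-1}$, and the induction hypothesis
  applies. This proves \eqref{eq:misaligned}.

  Suppose $b\neq w_{k+1}$. We have $V'\sigma\simby\beta_i$ for all $i$, by
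  induction on $i$. For $i=0$, both $\act{pop}$ and $b$ have universal answers.
  For $i>0$, the loop on $\act{pop}$ is answered by $\beta_{i-1}$. The transition
  $V'\sigma\by{b}\alpha_k$ has a universal answer if $w_i\neq b$. If $w_i=b$, it
  has the answer $\beta_{i-1}$ with $i-1\neq k$, and \eqref{eq:misaligned}
  applies.

  Next, $V\sigma\simby\alpha_l$ for all $l$, by induction on $l$. The state
  $\alpha_0$ answers $\act{skip}$ with a universal state and $\act{cross}$ with
  $\beta_m$. For $l>0$, the state $\alpha_l$ answers $\act{skip}$ with
  $\alpha_{l-1}$ and $\act{cross}$ with a universal state. Taking $l=k$ gives
  $V\sigma\simby\sigma$.

  Suppose $b=w_{k+1}$. The word
  \[
    \act{skip}^k\;\act{cross}\;\act{pop}^{m-k-1}\;b\;\act{pop}^k\;\act{end}
  \]
  is a trace of $V\sigma$. From $\sigma$, its first five factors lead
  deterministically to $\alpha_0$, $\beta_m$, $\beta_{k+1}$, $\beta_k$ and
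  $\beta_0$. Since $\beta_0$ cannot perform $\act{end}$, we have
  $V\sigma\not\simby\sigma$.
\end{proof}

\subsubsection{Generating the Computation}

For $s\in S$, $j\in\mathbb Z_4$ and $b\in\Gamma$ we add variables $G_{s,j,b}$ and
$H_{j,b}$. The variable $G_{s,j,b}$ means that $M$ is in state $s$, that it is
writing a tape of type $j$, and that the next letter to be read is guessed to be
$b$. The rules for $\act{check}$ are
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  G_{s,j,b}\by{\act{check}}\eps & H_{j,b}\by{\act{check}}W_{j,b}
    & \text{if $j$ is odd,}\\[3pt]
  G_{s,j,b}\by{\act{check}}V_{j,b} & H_{j,b}\by{\act{check}}\eps
    & \text{if $j$ is even.}
\end{array}
\]
If $\delta(s,b)=(s',u)$, put
\[
  (j',\pi)=
  \begin{cases}
    (j,\ \langle u\rangle_j) & \text{if } b\neq\eot,\\
    (j+1,\ B_{j+1}\langle u\rangle_j) & \text{if } b=\eot,
  \end{cases}
\]
and add, for each $c\in\Gamma$, the rules
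\begin{equation}\label{eq:grow}
  G_{s,j,b}\by{\act{grow}_c}G_{s',j',c}\,\pi,\qquad
  G_{s,j,b}\by{\act{grow}_c}H_{j',c}\,\pi.
\end{equation}
For each action $x$ for which $G_{s,j,b}$ has no rule so far, add
$G_{s,j,b}\by{x}U$. For each $x\neq\act{check}$, add $H_{j,b}\by{x}U$.

This BPA is normed. Indeed, $V_{j,b}$ can become $V'_{j,b}$, and every other
variable has a rule that leads to $\eps$ or to $U$.

\begin{proposition}\label{prop:bpa}
  Let $b_0$ be the first letter of $w^{(0)}$ and let
  $\sigma_0=B_1\langle w^{(0)}\rangle_0B_0$. The state $G_{s_0,1,b_0}\,\sigma_0$
  is simulation finite iff $M$ halts.
\end{proposition}
\begin{proof}
  The indices are the tuples $z=(s,j,b,\sigma)$, where $\sigma$ is any word of
  cells and bases. The root is $(s_0,1,b_0,\sigma_0)$. We set
  \[
    G_z=G_{s,j,b}\,\sigma,\qquad H_z=H_{j,b}\,\sigma,\qquad
    A_z=A(j,b,\sigma),\qquad D_z=D(j,b,\sigma).
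  \]
  When $\delta(s,b)$ is defined, we set $z\cdot\act{grow}_c=(s',j',c,\pi\sigma)$,
  with the notation of \eqref{eq:grow}. Conditions (G1)--(G3) hold by
  construction. Apart from \eqref{eq:grow}, every rule produces at most one
  variable, and never a variable $G_{s,j,b}$. This gives (G4).

  Consider a moment of the run of $M$ at which the machine is in state $s$ in
  sweep $t$, has read $k<|w^{(t-1)}|$ letters in this sweep, and has written the
  word $v$. Then $|v|=k$. We associate with this moment the \emph{faithful} index
  \[
    \Bigl(s,\ \ t\bmod4,\ \ w^{(t-1)}_{k+1},\ \
    \langle v\rangle_t\,B_t\,\langle w^{(t-1)}\rangle_{t-1}\,B_{t-1}\cdots
    \langle w^{(0)}\rangle_0\,B_0\Bigr).
  \]
  The root is the faithful index of the initial moment. If $M$ halts at some
  moment, the faithful index of that moment has no child. Otherwise its children
  have the state, the type and the stack of the next moment, and there is one
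  child for each guess $c\in\Gamma$. By Lemma~\ref{lem:bpa}, exactly one of them
  is not rejected, namely the next faithful index. So the live indices are
  exactly the faithful ones.

  If $M$ halts, there are finitely many of them. If it does not, the tapes
  become arbitrarily long, so there are faithful indices $z$ of type $1$ with $k$
  arbitrarily large. For such an index and a letter $c$ of channel $1$, we have
  $c^i\in\Tr(A_z)$ iff $i\leq k$. Theorem~\ref{th:guard} gives the result.
\end{proof}

\subsection{Complexity of the Problem}

\begin{theorem}\label{th:main}
  Simulation finiteness is $\Sigma^0_1$-complete, and thus undecidable, for each
  of the following classes: normed BPA, BPA, normed BPP, BPP, one-counter
  automata, and pushdown systems.
\end{theorem}
\begin{proof}
  Propositions~\ref{prop:oca}, \ref{prop:bpp} and \ref{prop:bpa} give computable
  many-one reductions from the halting problem. For membership in $\Sigma^0_1$,
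  enumerate the states of all finite systems and test each of them with
  Proposition~\ref{prop:given}.
\end{proof}

The doubly exponential bound of \cite{GP26} therefore has no analogue for
simulation.

\begin{corollary}\label{cor:size}
  For each of these classes, there is no computable function $F$ such that every
  simulation finite process with a description of size $n$ is simulation
  equivalent to a process with at most $F(n)$ states.
\end{corollary}
\begin{proof}
  With such a function, the enumeration in the previous proof could be stopped.
\end{proof}

\section{Extensions and Future Work}

In the sequential case, undecidability persists for equivalences much closer to
bisimilarity. A \emph{ready simulation} is a simulation that relates only states
with the same enabled actions. The \emph{nested simulation} preorders
\cite{GV92} are defined inductively: $\simby_0$ is the total relation, and
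$\simby_{k+1}$ is the largest simulation included in the inverse of $\simby_k$.
Thus $\simby_1$ is $\simby$, and $\simby_k$ is a ready simulation for $k\geq2$.
Each of these preorders induces an equivalence, and hence a finiteness problem.

\begin{corollary}
  For BPA and for one-counter automata, finiteness is undecidable with respect
  to ready simulation equivalence, and with respect to $k$-nested simulation
  equivalence for every $k\geq1$.
\end{corollary}
\begin{proof}
  We \emph{encode} a transition system with a new action $\iota$. The encoded
  system has states $\hat p$ and $(x,p)$, for each original state $p$ and action
  $x$, and a state $u$ with a loop for every action, including $\iota$. Its other
  transitions are
  \[
    \hat p\by{\iota}u,\qquad(x,p)\by{x}\hat p,\qquad
    \hat p\by{\iota}(x,p')\quad\text{for each }p\by{x}p'.
  \]
  Let $\mathcal R_k$ consist of $(u,u)$ and of the pairs $(\hat p,\hat q)$ and
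  $((x,p),(x,q))$ with $p\simby_kq$. We claim that
  $\mathcal R_k\subseteq{\simby_{k+1}}$. For $k=0$, this holds because $\hat q$
  can answer every move of $\hat p$ with $u$. For $k\geq1$, the relation
  $\mathcal R_k$ is a simulation, and by induction
  $\mathcal R_k^{-1}\subseteq\mathcal R_{k-1}\subseteq{\simby_k}$.

  Conversely, we \emph{decode} any system over $\Act\cup\{\iota\}$. We keep its
  states and, for $x\in\Act$, we put an $x$-transition from $p$ to $p''$ whenever
  $p\by{\iota}p'\by{x}p''$ and $x$ is the only action enabled in $p'$. Decoding
  $\hat p$ gives back $p$, and a ready simulation is a simulation of the decoded
  system. By induction on $k$, if $p\simby_{k+1}q$ before decoding, then
  $p\simby_kq$ after decoding.

  Both operations take finite systems to finite systems. Hence $p$ is finite for
  $k$-nested simulation iff $\hat p$ is finite for $(k+1)$-nested simulation.
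  Since $\simby_2$ is a ready simulation, $p$ is also simulation finite iff
  $\hat p$ is finite for ready simulation.

  It remains to carry out the encoding within each class. In a BPA, replace each
  rule $r\colon X\by{x}\alpha$ by $X\by{\iota}N_r$ and $N_r\by{x}\alpha$. Add a
  bottom variable $E$, a variable $U'$ with a loop for every action, and the rule
  $X\by{\iota}U'$ for $X=E$ and for each original variable $X$. Then $\alpha E$ is
  bisimilar to $\hat\alpha$. In a one-counter automaton, split each rule in the
  same way through a new control state, testing the counter in the first half
  and updating it in the second, and add the $\iota$-rules to a new looping
  state. Iterating this encoding reduces the problems of Theorem~\ref{th:main} to
  those in the statement.
\end{proof}

\begin{remark}
  The BPA built in this proof is not normed. The encoding also does not apply to
  BPP, where the two halves of a rule could be separated by moves of other
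  components.
\end{remark}

In all three reductions, a growing state and its guard are incomparable as long
as the growth continues. This suggests considering processes in which, for each
state and each enabled action, one successor simulates all the others. They
include the deterministic pushdown processes, for which finiteness is decidable
\cite{Ste67}, and they are closely related to history-deterministic pushdown
automata. We do not know whether simulation finiteness is decidable for pushdown
processes under this promise.

\end{document}
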